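\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title[Backward uniqueness and the Osgood condition]{Strong backward uniqueness for sublinear parabolic equations: the Osgood threshold}
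\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Osgood condition on the modulus of continuity of the principal part is the threshold for strong backward uniqueness for sublinear parabolic equations. Uniqueness is proved in the whole range $1\le q<2$ for every Osgood modulus which is H\"older of all orders less than one, and in particular for log-Lipschitz coefficients. For every modulus which is not Osgood we construct bounded counterexamples, already in one space dimension. The main tool is a Harnack type inequality for small sign changing solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the statement of the main results}

This paper is concerned with the regularity of the principal part that is needed for strong backward uniqueness for the equation
\begin{equation}\label{e0}
\D(A(X)\nabla v)+v_t+Wv+h(X,v)=0,\qquad X=(x,t)\in D\times(0,1).
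\end{equation}
Here $D\subset\Rn$ is a connected open set containing the origin, $A$ is symmetric, and for some $M\ge1\ge\lambda>0$,
\begin{equation}\label{ell}
\|W\|_{L^\infty}\le M,\qquad \lambda|\xi|^2\le A\xi\cdot\xi\le\lambda^{-1}|\xi|^2\quad\text{for all }\xi\in\Rn .
\end{equation}
The function $h(X,\cdot)$ vanishes at $0$ and is continuous on $\R\setminus\{0\}$. Its primitive $H(X,s)=\int_0^sh(X,\sigma)\,d\sigma$ is locally Lipschitz in $X$, and for some $1\le p\le q<2$ and all $s\neq0$,
\begin{equation}\label{str}
\begin{aligned}
&0<s\,h(X,s)\le qH(X,s),\qquad &&|h(X,s)|\le M(|s|^{p-1}+|s|),\\
&H(X,\pm1)\ge 1/M, &&|\nabla_XH(X,s)|\le MH(X,s).
\end{aligned}
\end{equation}
The model case is $h=|s|^{q-2}s$, which for $q=1$ means $h=\operatorname{sgn}s$.

By a modulus of continuity we mean a continuous, nondecreasing, concave function $\omega$ on $[0,1]$ with $\omega(0)=0$, normalized by $\omega(1)=1$. We set $\Om(s)=\omega(s)/s$, so that $\Om\ge1$ and $\Om$ is nonincreasing. For $\kappa\in\{\frac12,1\}$ we consider the condition
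\begin{equation}\label{coef}
|A(x,t)-A(y,s)|\le M\big(|x-y|\,\Om(|x-y|)^{\kappa}+\omega(|t-s|)\big),\qquad |x-y|\le1 .
\end{equation}
For $\kappa=1$ it says that $A$ has modulus $\omega$ in all variables. For $\kappa=\frac12$ it is stronger, since the modulus in $x$ is then $\sqrt{s\,\omega(s)}$. Our uniqueness theorem assumes the Osgood condition
\begin{equation}\label{osg}
\int_0^1\frac{ds}{\omega(s)}=\infty,
\end{equation}
together with
\begin{equation}\label{alm}
\omega(s)\le C_\alpha s^\alpha\qquad\text{for every }\alpha<1 .
\end{equation}

We briefly recall what is known. Since $h(X,v)/v$ is singular on the nodal set, \eqref{e0} is not covered by the linear theory. In the elliptic case, weak unique continuation is due to Soave and Weth \cite{SW}. Strong unique continuation is due to R\"uland \cite{Ru} and to Soave and Terracini \cite{ST}, and \cite{ST} also identifies $2/(2-q)$ as the maximal order of vanishing for the model equation. Banerjee and Manna \cite{BM} proved space like strong unique continuation for \eqref{e0} when $p>1$, and asked whether their bounds on the derivatives of $A$ can be relaxed.

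The closest work to ours is that of Arya and Banerjee \cite{AB}. They proved that a solution in $\Rn\times[0,1]$ is zero in each of the following two cases.
\begin{itemize}
\item[a)] $p>1$, $|\nabla A|\le M/(1+|x|)$, $|\p_tA|\le M$, $|v|\le Ne^{N|x|^2}$, and $v(\cdot,0)$ vanishes to infinite order at the origin.
\item[b)] $A=\mathbb I$, $v$ is bounded, and $v$ vanishes to infinite order in space-time at $(0,0)$.
\end{itemize}
In both cases $|\nabla_xH|/H$ is also required to decay like $1/|x|$. They left open whether b), which allows $q=1$, extends to variable coefficients.

For linear equations the role of \eqref{osg} is well known. Lions and Malgrange \cite{LM} proved backward uniqueness for coefficients which are Lipschitz in $t$, and Del Santo and Prizzi \cite{DP} did so for coefficients which are Osgood in $t$ and $C^2$ in $x$. Del Santo, J\"ah and Paicu \cite{DJP} allowed the modulus $\sqrt{\omega(s^2)}$ in $x$, a hypothesis of the same kind as our case $\kappa=\frac12$. Jeznach \cite{Je} proved elliptic strong unique continuation under \eqref{osg} and some additional conditions on $\omega$. Mandache \cite{Ma} gave linear counterexamples when \eqref{osg} fails.

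Our main result is the following.

\begin{thrm}\label{main}
Assume \eqref{ell} and \eqref{str}, and let $\omega$ satisfy \eqref{osg} and \eqref{alm}. Let $v$ be a solution of \eqref{e0} such that
\begin{equation}\label{van}
\liminf_{\rho\to0}\ \rho^{-\gamma}\sup_{|x|<\rho}|v(x,0)|<\infty\qquad\text{for some }\gamma>\frac{2q}{p(2-q)} .
\end{equation}

\medskip

i) If \eqref{coef} holds with $\kappa=\frac12$, then $v\equiv0$ in $D\times[0,1)$.

\medskip

ii) If \eqref{coef} holds with $\kappa=1$, then $v(\cdot,0)\equiv0$ in $D$. If in addition $D=\Rn$ and $v$ is bounded, then $v\equiv0$.
\end{thrm}

The Osgood condition cannot be weakened in any of these assertions.

\begin{thrm}\label{sharp}
Let $n\ge1$, $1\le q<2$, and let $\omega$ be any modulus of continuity with $\int_0^1ds/\omega(s)<\infty$. In each of the following two cases there are a scalar function $a$ with $\frac12\le a\le2$ and a bounded solution $v$ of
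\[
\D(a\nabla v)+v_t+|v|^{q-2}v=0\qquad\text{in }\Rn\times(0,1)
\]
with the stated properties.

\medskip

i) $A=a\mathbb I$ satisfies \eqref{coef} with $\kappa=\frac12$, $v(\cdot,0)\equiv0$, and $v(0,t)\ne0$ for every $t>0$.

\medskip

ii) $A=a\mathbb I$ satisfies \eqref{coef} with $\kappa=1$, $a$ and $v$ do not depend on $t$, $v$ vanishes near the origin, and $v\not\equiv0$.
\end{thrm}

Thus, among the moduli satisfying \eqref{alm}, strong backward uniqueness holds for all bounded solutions in $\Rn$ and all $A$ with modulus $\omega$ if and only if $\omega$ is Osgood. For instance, if $\omega(s)$ is comparable to $s\log^\beta(e/s)$ with $\beta\ge0$, it holds exactly when $\beta\le1$.

\begin{rmrk}
The case $\omega(s)=s$ of Theorem \ref{main} i) contains both a) and b), and answers the question in \cite{AB}. It needs no decay of $\nabla A$ and no growth condition on $v$, unlike the case of the heat equation \cite{J}. Part ii) extends the space like result of \cite{BM} to Osgood coefficients. Applied to stationary solutions, it gives elliptic strong unique continuation for such coefficients. For $p=q$ the bound on $\gamma$ in \eqref{van} is optimal, because \cite{ST} provides stationary solutions in the plane which are homogeneous of degree $2/(2-q)$.
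\end{rmrk}

\begin{rmrk}
Three questions are not settled here. The first is whether Theorem \ref{main} holds for the irregular Osgood moduli which violate \eqref{alm}; a similar restriction appears in \cite{DJP}. The second is whether boundedness can be dropped in Theorem \ref{main} ii). The third is whether \eqref{osg} is needed in the time variable when $A$ is Lipschitz in $x$.
\end{rmrk}

The key step in the proof of Theorem \ref{main} is Lemma \ref{har}. A three cylinder inequality turns smallness of size $\ve$ into smallness of size $\ve^\theta$. We show that for \eqref{e0} the loss is only a constant factor, provided that size is measured by $\int H(X,v)\,dx$. At size $\ve$ one may replace $A$ by its mollification at scale $\ve^8$, and this permits a step of length $\Om(\ve^8)^{-\kappa}$. The Osgood condition is what allows such steps to cover any distance.

Several ingredients come from earlier work. Rellich identities for parabolic Carleman estimates are used in \cite{EF}, and the positivity of $2H-vh$ is exploited in such estimates in \cite{Ru}, \cite{BM} and \cite{AB}. The Weiss type functional in Lemma \ref{weiss} is a localized and perturbed form of the one in \cite{AB}, which builds on \cite{We}, \cite{Po} and \cite{ST}. The shift of the Gaussian in time comes from \cite{EFV}. Mollification of the coefficients is a standard device in this subject, see \cite{DP} and \cite{Je}. The stationary example in Theorem \ref{sharp} ii) is related to the examples of Coffman and Ullrich \cite{CU} and Heidel \cite{He} for Emden--Fowler equations with a continuous coefficient.

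Section \ref{s:n} contains the notation, a Rellich identity for nondifferentiable $A$, and the statement of a Carleman estimate. That estimate and the two theorems are proved in Section \ref{s:main}.

\section{Notations and Preliminaries}\label{s:n}

The symbols $\nabla$ and $\D$ act in $x$, and $\nabla_X$ is the space-time gradient. We write $v_k=\p_{x_k}v$, sum over repeated indices, and set $\langle x\rangle=\sqrt{1+|x|^2}$. A double integral is taken with respect to $dx\,dt$.

\begin{dfn}
A solution of \eqref{e0} is a weak solution such that $v\in L^\infty(K\times(0,T))$ and $\nabla v\in L^2(K\times(0,T))$ for every compact $K\subset D$ and every $T<1$.
\end{dfn}

Until the end of the proof of Theorem \ref{main}, $v$ is a fixed solution, and \eqref{ell}, \eqref{str}, \eqref{coef} and \eqref{alm} are in force. We write $h$ and $H$ for $h(X,v(X))$ and $H(X,v(X))$, and put
\[
\cE=\tfrac12A\nabla v\cdot\nabla v-H,\qquad E=|\nabla v|^2+H .
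\]
We fix $T<1$ and a set $K$. This set is a compact subset of $D$, except that we also allow $K=\Rn$ when $D=\Rn$ and $v$ is bounded. Constants may depend on the structural data, on $\omega$, $K$ and $T$, and on a bound for $|v|$ near $K\times[0,T]$. When one result is used in the proof of another, it is applied with slightly larger $K$ and $T$.

We use the interior Schauder estimate in divergence form, see \cite[Chapter IV]{Li}. It states that a bounded weak solution of $u_t-\D(A\nabla u)=g$, with $g$ bounded and $A\in C^{\alpha,\alpha/2}$, is of class $C^{1+\alpha,(1+\alpha)/2}$ away from the parabolic boundary, with the corresponding bounds. By \eqref{alm} it applies to $v(x,-t)$ for every $\alpha<1$. Hence near $K\times[0,T]$, including at $t=0$,
\begin{equation}\label{reg}
|v(x,t)-v(y,s)|\le C\big(|x-y|+|t-s|^{1/2}\big),\qquad |\nabla v(X)-\nabla v(X')|\le C|X-X'|^{1/3}.
\end{equation}
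By \eqref{str}, on each half line $H(X,s)$ increases with $|s|$ and $H(X,s)/|s|^q$ is nonincreasing in $|s|$. Therefore, on the same set,
\begin{equation}\label{str1}
c|v|^q\le H\le C|v|^p .
\end{equation}

Fix a smooth probability density $\phi$ supported in $\{|X|<1,\ t>0\}$, and let $g^\delta(X)=\int g(X+\delta Z)\phi(Z)\,dZ$. For $\delta\le\delta_0$ small, the matrix $A^\delta$ satisfies \eqref{ell} and
\begin{equation}\label{mol}
|A^\delta-A|\le C\omega(\delta)\le C\delta^{11/12},\qquad |\nabla A^\delta|\le C\Om(\delta)^\kappa,\qquad |\p_tA^\delta|\le C\Om(\delta).
\end{equation}
For a function $g$ on $\Rn\times[t_1,t_2]$ we set
\[
\br{g}=\sum_{z\in\mathbb Z^n}\sup\big\{|g(x,t)|:\ x\in z+[0,1]^n,\ t_1\le t\le t_2\big\}.
\]
The following Rellich identity involves only the Lipschitz constants of $A^\delta$, at the cost of an additive error.

\begin{lemma}\label{rel}
The norm of $v_t$ in $L^2((K\cap B_1(z))\times(0,T))$ is bounded uniformly in $z$. Let $0\le t_1<t_2\le T$, and let $Y=G\p_t+\xi\cdot\nabla$ be a $C^1$ vector field on $\Rn\times[t_1,t_2]$ which vanishes for $x\notin K$ and has $\|Y\|_*:=\br{\,|Y|+|\nabla_XY|\,}<\infty$. Then
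\begin{equation}\label{re}
\int\cE G\,dx\Big|_{t_1}^{t_2}=\iint\Big\{(v_t+Wv)Yv-A\nabla v\cdot(v_t\nabla G+v_k\nabla\xi^k)+\cE\,(G_t+\D\xi)\Big\}+\mathcal R,
\end{equation}
where for every $0<\delta\le\delta_0$,
\[
|\mathcal R|\le C\iint\big(\Om(\delta)|G|+\Om(\delta)^\kappa|\xi|\big)E+C\delta^{1/4}\|Y\|_* .
\]
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $Y$ is supported, in $x$, in a unit ball. Let $\p$ be any first order space-time derivative, and let $F\in C^{1/3}$ be supported in the support of $Y$. We claim that
\begin{equation}\label{young}
\Big|\iint F\,\p(A^\ve-A^\delta)\Big|\le C\delta^{1/4}\|F\|_{C^{1/3}}\qquad\text{for }\ve=2^{-j}\delta,\ j\in\mathbb N .
\end{equation}
This is the usual estimate for Young integrals. Indeed, $g=A^{\ve/2}-A^{\ve}$ satisfies $|g|+\ve|\p g|\le C\ve^{11/12}$. Extend $F$ so that it is constant in $t$ for $t<t_1$ and for $t>t_2$. Write $F=(F-F^\ve)+F^\ve$, and integrate by parts in the term containing $F^\ve$. Since $|F-F^\ve|+\ve|\p F^\ve|\le C\ve^{1/3}\|F\|_{C^{1/3}}$, we get $|\iint F\p g|\le C\ve^{1/4}\|F\|_{C^{1/3}}$, the boundary terms included. Summation over dyadic scales gives \eqref{young}.

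Let $u=v^\ve$ with $\ve=2^{-j}\delta$, and let $f=Wv+h$. Then
\[
u_t+\D(A^\ve\nabla u+R_\ve)+f^\ve=0,\qquad R_\ve=(A\nabla v)^\ve-A^\ve\nabla u=O(\ve^{11/12}).
\]
By \eqref{reg}, $|u_t|+|\nabla_X\nabla u|\le C\ve^{-2/3}$, so that $R_\ve\cdot\nabla(Yu)=O(\ve^{1/4}\|Y\|_*)$. We multiply the equation by $Yu$ and integrate by parts to obtain
\begin{align*}
\frac12\int A^\ve\nabla u\cdot\nabla u\,G\,dx\Big|_{t_1}^{t_2}
={}&\iint\Big\{(u_t+f^\ve)Yu-A^\ve\nabla u\cdot(u_t\nabla G+u_k\nabla\xi^k)\Big\}\\
&+\frac12\iint\Big\{A^\ve\nabla u\cdot\nabla u\,(G_t+\D\xi)+(YA^\ve)\nabla u\cdot\nabla u\Big\}+O(\ve^{1/4}\|Y\|_*).
\end{align*}
By \eqref{reg} and \eqref{young}, $YA^\ve$ can be replaced by $YA^\delta$ with an error $O(\delta^{1/4}\|Y\|_*)$.

First take $\xi=0$, $G=\zeta(x)^2$ with $\zeta$ a cutoff function, and $\delta=\delta_0$. The Cauchy--Schwarz inequality gives $\iint u_t^2\zeta^2\le C$. This proves the assertion on $v_t$. It follows that $u_t\to v_t$ locally in $L^2$, so we may let $\ve\to0$ for general $Y$.

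It remains to treat $\iint h\,Yv$. The composition $H(X,v(X))$ is a Sobolev function and
\[
\big|\p[H(X,v(X))]-h\,\p v\big|\le MH\qquad\text{a.e.}
\]
On $\{v\ne0\}$ this follows by taking difference quotients, because $H(X,\cdot)$ is $C^1$ away from $0$. On $\{v=0\}$ both derivatives vanish a.e. Hence
\[
\iint h\,Yv=\int HG\,dx\Big|_{t_1}^{t_2}-\iint H(G_t+\D\xi)+O\Big(\iint(|G|+|\xi|)H\Big).
\]
Together with \eqref{mol}, this proves the lemma.
\end{proof}

We also need an interpolation inequality in Gaussian space.

\begin{lemma}\label{ehr}
Let $A_0$ be a constant symmetric matrix as in \eqref{ell}, and let $d\mu=e^{-A_0^{-1}y\cdot y/4}dy$. For every $\vartheta>0$ there is $C_\vartheta=C(\vartheta,n,\lambda,q)$ such that for all $w\in H^1(d\mu)$,
\[
\int w^2d\mu\le\vartheta\int|\nabla w|^2d\mu+C_\vartheta\Big(\int|w|^qd\mu\Big)^{2/q}.
\]
\end{lemma}

\begin{proof}
After a linear change of variables, $A_0=\mathbb I$. The embedding $H^1(d\mu)\subset L^2(d\mu)$ is compact, as the Hermite expansion shows, and $L^2(d\mu)\subset L^q(d\mu)$. The inequality is then Ehrling's lemma.
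\end{proof}

Our Carleman estimate allows compactly supported weights. In exchange it has a term in $v^2$ on the right hand side, which can be absorbed where $v$ is small.

\begin{thrm}\label{ce}
There are constants $C_*,C\ge1$ with the following property. Let $0<\delta\le\delta_0$ and $0\le t_1<t_2\le T$. Let $G\ge0$ be a $C^2$ function on $\Rn\times[t_1,t_2]$ which vanishes for $x\notin K$ and for $t=t_2$. On $\{G>0\}$ put
\[
\Phi=\log G,\qquad \Gamma=|\nabla\Phi|^2+|\Phi_t|,\qquad S=|\nabla^2\Phi|+\Om(\delta)^\kappa|\nabla\Phi|+\Om(\delta),
\]
and suppose that on this set
\begin{equation}\label{wt}
\frac\lambda2|\nabla\Phi|^2-\Phi_t\ge C_*S,\qquad |\nabla\Phi_t|\le\Gamma^{3/2}.
\end{equation}
Suppose also that $\Gamma^2G$, extended by zero, is continuous and that $\br{\Gamma^2G}<\infty$. Then
\begin{equation}\label{ce1}
\iint H\,\Gamma G\le C\int_{t=t_1}HG\,dx+C\iint v^2\,\Gamma^2G+C\delta^{1/4}\br{\Gamma^2G}.
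\end{equation}
\end{thrm}

\section{Proof of the main results}\label{s:main}

\begin{proof}[Proof of Theorem \ref{ce}]
Put
\[
B=A^\delta,\qquad Lv=v_t-B\nabla\Phi\cdot\nabla v,\qquad \Lambda=B\nabla\Phi\cdot\nabla\Phi-\Phi_t,\qquad \Theta=\delta^{1/4}\br{\Gamma^2G}.
\]
From \eqref{wt} and \eqref{mol} we have
\begin{equation}\label{lam}
\Lambda\ge C_*S\ge1,\qquad \tfrac\lambda3\Gamma\le\Lambda\le\lambda^{-1}\Gamma,\qquad |\nabla\Lambda|\le CS|\nabla\Phi|+|\nabla\Phi_t|\le C\Lambda^{3/2},
\end{equation}
with $C$ independent of $C_*$. We apply Lemma \ref{rel} with $\xi=-B\nabla G$. Then $\|Y\|_*\le C\br{\Gamma^2G}$, and
\[
Yv=G\,Lv,\qquad v_t\nabla G+v_k\nabla\xi^k=G\big(Lv\,\nabla\Phi+O(S|\nabla v|)\big),\qquad G_t+\D\xi=-G\big(\Lambda+O(S)\big).
\]
Replacing $A$ by $B$ in the second term of the integrand in \eqref{re} costs $O(\Theta)$. Since $-\cE\le H$, we obtain
\begin{equation}\label{c1}
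\iint\big\{Lv\,(Lv+Wv)-\Lambda\cE-CSE\big\}G\le\int_{t=t_1}HG\,dx+C\Theta .
\end{equation}

Fix $\theta\in(\frac12,\frac1q)$, which is possible because $q<2$. As $vh\le qH$,
\begin{equation}\label{c2}
-\cE+\theta\,(A\nabla v\cdot\nabla v-vh)\ge(\theta-\tfrac12)\lambda|\nabla v|^2+(1-\theta q)H\ge cE .
\end{equation}
By \eqref{lam}, $\Lambda G$ is Lipschitz in $x$. Testing \eqref{e0} with $v\Lambda G$ gives
\begin{equation}\label{c3}
\iint(A\nabla v\cdot\nabla v-vh)\Lambda G=\iint\big\{\Lambda v\,(Lv+Wv)-vA\nabla v\cdot\nabla\Lambda\big\}G+O(\Theta).
\end{equation}
We insert \eqref{c2} and \eqref{c3} in \eqref{c1} and find
\[
\iint\big\{(Lv)^2+(c\Lambda-CS)E-C\Lambda|v||Lv|-C\Lambda v^2-C\Lambda^{3/2}|v||\nabla v|\big\}G\le\int_{t=t_1}HG\,dx+C\Theta .
\]
Choose $C_*$ so large that $CS\le\frac c2\Lambda$. By Young's inequality, the expression in braces is then at least $\frac c4\Lambda E-C\Lambda^2v^2$. This proves \eqref{ce1}.
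\end{proof}

Before \eqref{ce1} can be used, $v$ has to be known to be small on the support of $G$. A Weiss type monotonicity supplies this information.

\begin{lemma}\label{weiss}
Let $\gamma>\frac{2q}{p(2-q)}$ and $k\ge1$. There are $N\ge2$ and $\bar r>0$ such that the following holds for $(x_0,t_0)\in K\times[0,T]$ and $0<r\le\bar r$. If $|v(\cdot,t_0)|\le r^{N\gamma}$ in $B_{r^N}(x_0)$, then
\[
|v(x,t)|\le r^k\qquad\text{whenever}\quad 0\le t-t_0\le r^2,\quad |x-x_0|\le10\sqrt{t-t_0}.
\]
\end{lemma}

\begin{proof}
We translate $(x_0,t_0)$ to $(0,0)$ and write $A_0=A(0,0)$. The assumption on $\gamma$ gives $\gamma_1:=\min\{\gamma,1+\gamma p/2\}>2/(2-q)$. Fix numbers
\[
\frac1{2-q}<\beta_0<\beta_1<\beta_2<\beta_3<\frac{\gamma_1}2 .
\]
Let $j=(n+2)(k+1)$, and choose $N\ge2$ with $N(2\gamma_1-4\beta_3)>j+4\beta_3$. Throughout the proof $r$ is small in terms of these choices. Set
\[
\eta=r^{1-\beta_0/\beta_1},\qquad R=\eta^{-1/20},\qquad \rho=r^N,\qquad a=\Big(\frac{\rho}{2R}\Big)^2,\qquad s=t+a\in[a,\eta].
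\]
With $\chi\in C_0^\infty(B_2)$, $0\le\chi\le1$ and $\chi=1$ on $B_1$, let
\[
G=s^{-n/2}\exp\Big(-\frac{A_0^{-1}x\cdot x}{4s}\Big)\,\chi\Big(\frac x{R\sqrt s}\Big),\qquad (f,g)=\int fg\,G\,dx .
\]
Note that $\int G\,dx\le C$, and that $G$ is supported in $B_\rho$ when $s=a$. Terms supported where $\chi\neq1$ carry a factor $e^{-cR^2}$. They are smaller than any power of $r$, and we call them negligible. Define the following functions of $s$:
\begin{gather*}
\cH=(v,v),\qquad \cD=s\int A\nabla v\cdot\nabla v\,G\,dx,\qquad \cP=s\int HG\,dx,\\
\cI=\cD-2\cP,\qquad \cJ=s\int(2H-vh)G\,dx\ge(2-q)\cP .
\end{gather*}

\emph{Step 1: Three identities.} Put
\[
z=sv_t+\tfrac12x\cdot\nabla v,\qquad f=sWv+\tfrac12(A-A_0)A_0^{-1}x\cdot\nabla v .
\]
Up to a negligible term, $s\{(v_t+Wv)G-A\nabla v\cdot\nabla G\}=(z+f)G$. On the support of $G$ we have $|x|\le2R\sqrt s$ and $|A-A_0|\le C(R\sqrt\eta)^{3/4}$. Since $R^{7/4}\eta^{3/8}\le\eta^{1/4}$,
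\begin{equation}\label{w0}
(f,f)\le C\eta^{1/2}(\cH+\cD).
\end{equation}
We use the identity $2sG_t+\D(xG)=0$, and we test \eqref{e0} with $svG$. This gives, for a.e. $s$,
\begin{equation}\label{w1}
s\cH'=2(v,z),\qquad (v,z+f)=\cI+\cJ+\text{a negligible term}.
\end{equation}
Next apply Lemma \ref{rel} to $Y=2sG\p_t+Gx\cdot\nabla$. Here $Yv=2zG$, and the space-time divergence of $Y$ is $2G$. The integrand in \eqref{re} therefore equals
\[
2z\{(v_t+Wv)G-A\nabla v\cdot\nabla G\}-2HG .
\]
The norm $\|Y\|_*$ is bounded by a power of $1/r$. We take for $\delta$ a fixed power of $r$ such that $\delta^{1/4}\|Y\|_*\le\rho^{2\gamma_1}$. By \eqref{alm}, $\Om(\delta)\le R$ for small $r$. Since $R^2\sqrt\eta\le\eta^{1/4}$, we get for $a\le s_1<s_2\le\eta$,
\begin{equation}\label{w2}
\cI(s_2)-\cI(s_1)=\int_{s_1}^{s_2}\Big\{2(z,z+f)-2\cP+O\big(\eta^{1/4}(\cD+\cP)\big)\Big\}\frac{ds}s+O(\rho^{2\gamma_1}).
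\end{equation}

\emph{Step 2: A lower bound for the Weiss functional.} Let
\[
\beta(s)=\beta_2+(\beta_3-\beta_2)\frac{\log s}{\log a}\in[\beta_2,\beta_3],\qquad \cW=\cI-\beta\cH .
\]
The function $\cW$ is continuous. By the hypothesis and \eqref{str1},
\[
\cW(a)\ge-C(a\rho^{\gamma p}+\rho^{2\gamma})\ge-C\rho^{2\gamma_1}.
\]
From \eqref{w1} and \eqref{w2},
\begin{align*}
\cW(s_2)-\cW(s_1)\ge\int_{s_1}^{s_2}\Big\{&2(z-\beta v,\,z-\beta v+f)+2\beta\cW+2\beta\cJ-2\cP\\
&-s\beta'\cH-C\eta^{1/4}(\cD+\cP)\Big\}\frac{ds}s-C\rho^{2\gamma_1}.
\end{align*}
The first term in braces is at least $-\frac12(f,f)$. Moreover $2\beta\cJ-2\cP\ge c\cP$, and $-s\beta'\ge c/\log(1/r)$, which is much larger than $\eta^{1/4}$. Where $\cW\le0$ we also have $\cD\le\beta_3\cH+2\cP$. By \eqref{w0}, the expression in braces is therefore at least $2\beta_3\cW$ wherever $\cW\le0$.

Consider a maximal interval on which $\cW<0$. At its left endpoint $\cW\ge-C\rho^{2\gamma_1}$. Gronwall's inequality and the choice of $N$ give
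\[
\cW\ge-C\rho^{2\gamma_1}a^{-2\beta_3}\ge-r^j\qquad\text{on }[a,\eta].
\]

\emph{Step 3: Decay of $\cH$.} By Step 2, $Q=\cI+\cJ+r^j$ satisfies $Q\ge\beta_2\cH+(2-q)\cP$. Hence also $\cD\le Q+2\cP\le CQ$. From \eqref{w0} and \eqref{w1} we get $s\cH'+4r^j\ge2(1-C\eta^{1/4})Q$, and so
\begin{equation}\label{w3}
s\cH'+4r^j\ge\max\{2\beta_1\cH,\ c(\cD+\cP)\}.
\end{equation}
We integrate the first of these two inequalities from $s$ to $\eta$. For $s\le r$ we have $s/\eta\le s^{\beta_0/\beta_1}$, and thus
\[
\cH(s)\le Cr^j+C(s/\eta)^{2\beta_1}\le Cr^j+Cs^{2\beta_0}.
\]
So at each $s\in[a,r]$, either $\cH\le Cr^j$ or $\cH\le Cs^{2\beta_0}$.

In the second case we apply Lemma \ref{ehr} to $w(y)=v(\sqrt s\,y,t)\chi(y/R)$. By H\"older's inequality and \eqref{str1}, $(\int|v|^qG\,dx)^{2/q}\le C\cH^{1-q/2}\cP/s$. Therefore
\[
\cH\le C\vartheta\cD+CC_\vartheta\,r^{\beta_0(2-q)-1}\cP+r^j ,
\]
where the exponent $\beta_0(2-q)-1$ is positive. We take first $\vartheta$ and then $r$ small, and use the second inequality in \eqref{w3}. In both cases the result is
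\[
s\cH'+Cr^j\ge j\cH\qquad\text{a.e. on }[a,r].
\]
Integration from $s$ to $r$ yields $\cH(s)\le Cr^j+C(s/r)^j\le Cr^j$ for $a\le s\le2r^2$.

Finally let $0\le t\le r^2$, $|x|\le10\sqrt t$ and $m=|v(x,t)|$. By \eqref{reg}, on the ball of radius $cm\sqrt s$ about $x$ we have $|v(\cdot,t)|\ge m/2$ and $G\ge cs^{-n/2}$. Hence $m^{n+2}\le C\cH(s)\le Cr^j$, and $m\le Cr^{k+1}\le r^k$.
\end{proof}

We come to the Harnack type inequality. When $K=\Rn$ we use the notation
\[
\Sigma(t)=\sup_{z\in\Rn}\int_0^t\!\!\int_{\Rn}H\,e^{-\langle x-z\rangle}\,dx\,dt' .
\]

\begin{lemma}\label{har}
There are $k_0\ge n+1$, $C_1\ge2$ and $\hat r\in(0,1)$ such that the following holds for $0<r\le\hat r$, $0<\ve\le r^{k_0}$ and $t_0\in[0,T]$.

\medskip

a) Let $x_0\in K$ and $r\,\Om(\ve^8)^\kappa\le1$. If $\int_{B_{2r}(x_0)}H\,dx\le\ve$ at time $t_0$, then
\[
\int_{B_{5r}(x_0)}H\,dx\le C_1\ve\qquad\text{at some time in }[t_0+r^2/4,\ t_0+r^2/2].
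\]

b) Let $K=\Rn$, $v(\cdot,0)\equiv0$ and $r^2\Om(\ve^8)\le1$. If $\Sigma(t_0)\le\ve$, then $\Sigma(t_0+r^2/2)\le C_1\ve$.
\end{lemma}

\begin{proof}
We prove a) in three steps and then give the changes needed for b). In both cases Theorem \ref{ce} is used with $\delta=\ve^8$.

\medskip

\emph{Step 1: The weights.} Put $y=(x-x_0)/r$ and $\tau=(t-t_0)/r^2$. For $0\le\sigma\le\frac14$ let
\[
d_1=1-\sigma+100\tau-|y|^2,\qquad d_2=1-\sigma-\tau,\qquad U_\sigma=\{\tau\ge0,\ d_1>0,\ d_2>0\}.
\]
Let $G_\sigma=e^{-\beta\tau}(d_1d_2)^m$ on $U_\sigma$, and $G_\sigma=0$ on the rest of the strip $0\le\tau\le1$. On $U_\sigma$ we have $|y|\le11$. Since $r\Om(\delta)^\kappa\le1$, and hence $r^2\Om(\delta)\le1$,
\begin{gather*}
r^2\Big(\frac\lambda2|\nabla\Phi|^2-\Phi_t\Big)=\frac{2\lambda m^2|y|^2}{d_1^2}-\frac{100m}{d_1}+\frac m{d_2}+\beta,\\
r^2S\le C\Big(\frac{m|y|^2}{d_1^2}+\frac m{d_1}+1\Big),\qquad r^3|\nabla\Phi_t|\le\frac{Cm}{d_1^2}.
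\end{gather*}
If $d_1\le\frac12$ then $|y|\ge\frac12$. Hence $4|y|^2d_1^{-2}\ge d_1^{-2}-4$ on all of $U_\sigma$. We fix $m$ large, with $(2-q)(m-4)\ge6(n+4)$, and then $\beta$ large. In this way
\[
r^2\Big(\frac\lambda2|\nabla\Phi|^2-\Phi_t-C_*S\Big)\ge d_1^{-2}+\frac\beta2 ,
\]
and both conditions in \eqref{wt} hold. With $d=\min\{d_1,d_2\}$ we also have
\[
r^{-2}\le\Gamma\le Cr^{-2}d^{-2},\qquad G_\sigma\le Cd^m .
\]

\emph{Step 2: A recursive inequality.} Let $\mu(\sigma)=\sup_{U_\sigma}|v|^{n+4}$. We apply \eqref{ce1} on $[t_0,t_0+r^2]$. Its last term is at most $C\ve^2r^{-4}\le C\ve$. By \eqref{str1}, the part of $\iint v^2\Gamma^2G_\sigma$ over the set $\{|v|^{2-q}\Gamma\le c\}$ is absorbed by the left hand side. On the complementary set $d^2\le Cr^{-2}|v|^{2-q}$, and so
\[
v^2\Gamma^2G_\sigma\le Cr^{-4}d^{m-4}\le Cr^{-m}|v|^{(2-q)(m-4)/2}\le Cr^{-m}\mu(\sigma)^3 .
\]
It follows that
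\begin{equation}\label{h1}
r^{-2}\iint HG_\sigma\le C\big(\ve+r^{-m}\mu(\sigma)^3\big).
\end{equation}
Let $\sigma<\sigma'\le\frac14$, $(x,t)\in U_{\sigma'}$ and $l=cr(\sigma'-\sigma)|v(x,t)|$. By \eqref{reg}, on $B_l(x)\times[t,t+l^2]$ we have $|v|\ge\frac12|v(x,t)|$ and $G_\sigma\ge c(\sigma'-\sigma)^{2m}$. Thus \eqref{h1} and \eqref{str1} give, with $m'=2m+n+2$,
\begin{equation}\label{h2}
\mu(\sigma')\le C\big(r(\sigma'-\sigma)\big)^{-m'}\big(\ve+\mu(\sigma)^3\big).
\end{equation}

\emph{Step 3: Iteration.} Fix an admissible $\gamma$, and let $N$ be given by Lemma \ref{weiss} for $k=m'+1$. By \eqref{reg} and \eqref{str1}, $|v(\cdot,t_0)|^{n+2}\le C\ve r^{-n}$ in $B_{3r/2}(x_0)$. If $k_0$ is large, then $|v(\cdot,t_0)|\le r^{N\gamma}$ in this ball. Lemma \ref{weiss} then applies at $(x_1,t_0)$ whenever $|x_1-x_0|\le r$. Since $|y|\le1+10\sqrt\tau$ on $U_0$, we obtain
\begin{equation}\label{h3}
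\mu(0)\le r^{m'+1}.
\end{equation}
Let $\sigma_i=\frac14(1-2^{-i})$, and suppose that $\mu(\sigma_i)>\sqrt\ve$ for all $i\ge0$. Then \eqref{h2} implies
\[
\mu(\sigma_{i+1})\le C2^{im'}r^{-m'}\mu(\sigma_i)^2 .
\]
For small $\hat r$, \eqref{h3} and induction give $\mu(\sigma_i)\le2^{-im'}\mu(0)\to0$, a contradiction.

So $\mu(\sigma)\le\sqrt\ve$ for some $\sigma\le\frac14$. For this $\sigma$, and $k_0\ge2m$, the right hand side of \eqref{h1} is at most $C\ve$. On $\{|y|\le5,\ \frac14\le\tau\le\frac12\}$ we have $d_1\ge\frac34$ and $d_2\ge\frac14$, hence $G_\sigma\ge c$. This proves a).

\medskip

\emph{Step 4: Proof of b).} For each $z\in\Rn$ there is $t_z\in[\max\{0,t_0-r^2\},t_0]$ such that
\[
\int_{t=t_z}He^{-\langle x-z\rangle}dx\le\ve r^{-2};
\]
if $t_0\le r^2$ we take $t_z=0$. We apply Theorem \ref{ce} on $[t_z,t_0+r^2]$ with
\[
G_\sigma=e^{-\beta\tau}(d_2)_+^m\,e^{-\langle x-z\rangle},
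\]
and we define $\mu(\sigma)$ using $U_\sigma=\Rn\times[0,t_0+(1-\sigma)r^2)$. Now $|\nabla\Phi|\le1$, $\nabla\Phi_t=0$, $S\le C\Om(\delta)\le Cr^{-2}$ and $-r^2\Phi_t=\beta+m/d_2$. So \eqref{wt} holds for large $\beta$. The argument of Step 2, with $d=d_2$, gives uniformly in $z$
\begin{equation}\label{h4}
\iint_{t\ge t_0}HG_\sigma\le C\big(\ve+r^{-m}\mu(\sigma)^3\big).
\end{equation}

For $t\le t_0$ we have $|v(x,t)|^{n+4}\le C\Sigma(t_0)\le C\ve$. To see this, use \eqref{reg} on $B_l(x)\times[t-l^2,t]$ with $l=c|v(x,t)|$. This cylinder lies in $\{t\ge0\}$ because $v(\cdot,0)\equiv0$. For $t\ge t_0$ we argue as in Step 2, with $z=x$. Hence \eqref{h2} holds again. So does \eqref{h3}, by Lemma \ref{weiss} applied at the points $(x,t_0)$. As in Step 3, $\mu(\sigma)\le\sqrt\ve$ for some $\sigma\le\frac14$. Then \eqref{h4} gives $\Sigma(t_0+r^2/2)\le\Sigma(t_0)+C\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
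\emph{Step 1: Choice of the scales.} Suppose that \eqref{van} holds with the origin replaced by a point $x_0\in K$. Let $0<r_*\le\hat r$ and $l>0$. We claim that there are $r\le r_*$, radii $r_0,\dots,r_J\le r_*$ and numbers $\ve_j=C_1^j\ve_0>0$ such that
\begin{equation}\label{ch}
r_{j+1}\le2r_j,\qquad \ve_j\le r_j^{k_0},\qquad r_j\,\Om(\ve_j^8)^\kappa\le1,\qquad \sum_{j<J}r_j^{1/\kappa}\ge l,
\end{equation}
and such that $\int_{B_{2r_0}(x_0)}H\,dx\le\ve_0$ at time $t_0=r^2$.

Let $\theta=\log2/\log C_1$, $k=\max\{k_0,2/\theta\}$, and
\[
\varphi(\ve)=\inf_{0<s\le\ve}(\ve/s)^\theta\,\Om(s^8)^{-\kappa}.
\]
Clearly $\varphi(C_1\ve)\le2\varphi(\ve)$ and $\varphi(\ve)\le\Om(\ve^8)^{-\kappa}$. For $s\ge\ve^2$ the quantity in the infimum is at least $\Om(\ve^{16})^{-\kappa}$. For $s<\ve^2$ it is at least $s^{-\theta/2}\Om(s^8)^{-\kappa}$, which tends to infinity as $s\to0$ by \eqref{alm}. Using \eqref{alm} once more, we find $\ve_*\le r_*^{k_0}$ such that
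\[
\varphi(\ve)\ge\Om(\ve^{16})^{-\kappa}\ge\ve^{1/k_0}\qquad\text{for }\ve\le\ve_* .
\]

After decreasing $\gamma$ slightly, we have $|v(\cdot,0)|\le\rho^\gamma$ in $B_\rho(x_0)$ along a sequence $\rho\to0$. By Lemma \ref{weiss} and \eqref{str1}, there are arbitrarily small $r$ with $\int_{B_{2r}(x_0)}H\,dx\le r^k$ at time $r^2$. For such an $r$ put
\[
\ve_0=r^k,\qquad r_j=\min\{2^jr,\ \varphi(\ve_j),\ r_*\},
\]
and let $J$ be the last index with $\ve_J\le\ve_*$. Since
\[
2^jr=\ve_j^{\theta}\,\ve_0^{1/k-\theta}\ge\ve_j^{1/k}\ge\ve_j^{1/k_0},
\]
the first three properties in \eqref{ch} hold. The same formula shows that $2^jr\ge1$ when $\ve_j\ge\sqrt{\ve_0}$. For these indices $r_j^{1/\kappa}\ge r_*^2/\Om(\ve_j^{16})$. As $1/\Om$ is nondecreasing,
\[
\sum_{j<J}r_j^{1/\kappa}\ge\frac{r_*^2}{16\log C_1}\int_{\ve_0^8}^{(\ve_*/C_1^2)^{16}}\frac{ds}{\omega(s)} .
\]
By \eqref{osg} the right hand side exceeds $l$ when $r$ is small. This proves the claim.

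Now let $x_1,\dots,x_J\in K$ be any points with $|x_{j+1}-x_j|\le r_j$. Then $B_{2r_{j+1}}(x_{j+1})\subset B_{5r_j}(x_j)$, and Lemma \ref{har} a) can be applied repeatedly, as long as the initial time of the step is at most $T$. We obtain times $t_j$ such that $\int_{B_{2r_j}(x_j)}H\,dx\le\ve_j\le r_j^{n+1}$ at time $t_j$. In particular,
\begin{equation}\label{ch1}
\frac{r_j^2}4\le t_{j+1}-t_j\le\frac{r_j^2}2,\qquad \inf_{B_{2r_*}(x_j)}|v(\cdot,t_j)|^q\le Cr_* .
\end{equation}

\emph{Step 2: The slice $t=0$.} Take $\kappa=1$, and note that the hypothesis of i) implies that of ii). Given $\bar x\in D$, let $K$ be a polygonal path in $D$ from $x_0=0$ to $\bar x$, let $l$ be its length, and let $T=\frac12$. We move along the path by arc length $r_j$ at the $j$-th step, and stop on reaching $\bar x$. By \eqref{ch} this happens for some $j\le J$. At that moment $t_j\le r_*^2+r_*(l+r_*)$. Letting $r_*\to0$ in \eqref{ch1}, we get $v(\bar x,0)=0$. Hence $v(\cdot,0)\equiv0$ in $D$.

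\medskip

\emph{Step 3: Proof of i).} Take $\kappa=\frac12$, $\bar x\in D$ and $T\in(0,1)$. By Step 2, condition \eqref{van} holds at $\bar x$. We apply Step 1 with $K=\{\bar x\}$, $x_j=\bar x$ and $l=4$. Since $\sum_{j<J}r_j^2\ge4$, there is a first $j\le J$ with $t_j\ge T$, and then $t_j\le T+r_*^2$. Letting $r_*\to0$ in \eqref{ch1}, we get $v(\bar x,T)=0$.

\medskip

\emph{Step 4: End of the proof of ii).} Let $K=\Rn$, $T<1$ and $\kappa=1$. For $\ve_0>0$ put
\[
\ve_j=C_1^j\ve_0,\qquad r_j=\hat r\,\Om(\ve_j^8)^{-1/2},\qquad t_j=\frac12\sum_{i<j}r_i^2 .
\]
Fix a small $\ve_*>0$. By \eqref{alm}, $\ve_j\le r_j^{k_0}$ whenever $\ve_j\le\ve_*$. Since $\Sigma(0)=0$, Lemma \ref{har} b) gives $\Sigma(t_{j+1})\le\ve_{j+1}$ as long as $\ve_j\le\ve_*$ and $t_j\le T$. As in Step 1, \eqref{osg} shows that $\sum_{\ve_j\le\ve_*}r_j^2\to\infty$ when $\ve_0\to0$. Hence $\Sigma(T)\le C_1\ve_*$. Since $\ve_*$ and $T$ are arbitrary, $v\equiv0$.
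\end{proof}

The counterexamples are periodic steady states whose wavelength $\ell$ is slowly modulated and tends to zero. The coefficient $a$ is chosen so as to make them exact solutions.

\begin{proof}[Proof of Theorem \ref{sharp}]
It suffices to treat $n=1$, since one can add variables on which nothing depends. We write $h(s)=|s|^{q-2}s$ and $\alpha=2/(2-q)\ge2$, so that $\alpha(q-1)=\alpha-2$. The two cases are treated together, with $\kappa=\frac12$ in i) and $\kappa=1$ in ii).

We have $\Om(s)\le\Om(s/2)\le2\Om(s)$. By convolution in the variable $\log s$, we may therefore replace $\Om$ near $0$ by a comparable smooth nonincreasing function, still called $\Om$, with $\Om\ge1$ and
\begin{equation}\label{sym}
|(s\p_s)^i\Om|\le C_i\Om\qquad\text{for all }i .
\end{equation}
Below, $\ell_0$ is a small number, and the constants do not depend on it.

\medskip

\emph{Step 1: The wavelength.} Define $L$ on $[0,\infty)$ by
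\[
L'=-L^2\Om(L)^\kappa,\qquad L(0)=\ell_0 .
\]
Since $|L'|\le CL$, the function $L$ is positive, and it decreases to $0$. In case ii) let $\tau(t)\equiv0$ and $T_0=1$; all time derivatives below then vanish. In case i) define $\ell_*(t)$ and $\tau(t)$ by
\[
\int_0^{\ell_*(t)}\frac{ds}{s\,\Om(s)}=t,\qquad L(\tau(t))=\ell_*(t),\qquad 0<t\le T_0:=\int_0^{\ell_0}\frac{ds}{s\,\Om(s)}<1 .
\]
This is possible because $\omega$ is not Osgood. Then $\ell_*(0+)=0$, $\ell_*'=\ell_*\Om(\ell_*)$ and $\tau'=-\Om(\ell_*)^{1/2}/\ell_*$. For $\theta\in\R$ put
\[
\ell(\theta,t)=L(\langle\theta\rangle+\tau(t)),\qquad \Xi^0(\theta,t)=\int_0^\theta\ell(\theta',t)\,d\theta',\qquad \ve=\ell\,\Om(\ell)^\kappa\le C\omega(\ell_0).
\]
From now on $\Om$ without an argument means $\Om(\ell)$. For a positive weight $g$, we denote by $\cO(g)$ any smooth function $f(\theta,t)$ such that $|\p_\theta^i\p_t^kf|\le C_{ik}\,g\,\Om^k$ for all $i,k\ge0$. We claim that
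\begin{equation}\label{x1}
\p_\theta\log\ell=\cO(\ve),\qquad \p_t\log\ell=\cO(\Om),\qquad \Xi^0_t=\cO(\Om^{1/2}).
\end{equation}

Indeed, $\p_\theta\log\ell=-\ve\,\theta/\langle\theta\rangle$ and $\p_t\log\ell=-\ve\tau'$. In case i) we have $\ell\le\ell_*$, hence $|\ve\tau'|\le\Om$ and $|\tau^{(k+1)}|\le C_k|\tau'|\Om^k$. By \eqref{sym} and induction, each further $\theta$-derivative costs a bounded factor, and each further $t$-derivative costs a factor $C\Om$. This proves the first two claims. It also shows that
\[
|\p_t^{k+1}\ell|\le C_k|\tau'|\,|L'(\langle\theta\rangle+\tau)|\,\Om^k .
\]
Now $\Om(\ell)$ is nondecreasing in $|\theta|$, and $\int_\R|L'(\langle\theta\rangle+\tau)|\,d\theta\le CL(\tau)$. Hence
\[
|\p_t^k\Xi^0_t|\le C_k|\tau'|L(\tau)\,\Om^k\le C_k\Om^{k+1/2}.
\]
Finally $\p_\theta\Xi_t^0=\ell_t=\cO(\ell\Om)$ and $\ell\Om\le C$. This proves \eqref{x1}.

\medskip

\emph{Step 2: The solution.} The nonzero solutions of $U''+h(U)=0$ are periodic, and by scaling every period occurs. Let $U$ be the even solution with $U(0)>0$ and least period $2$. Then $U(\theta+1)=-U(\theta)$ and $U\in C^{1,1}$. The zeros of $U$ are the points of $\frac12+\mathbb Z$, and $U$ is smooth away from them. The zeros of $U'$ are the integers, and they are simple. Let $\sigma$ be smooth and nondecreasing, with $\sigma(\theta+1)=\sigma(\theta)+1$ and $\sigma(\theta)=j/2$ for $|\theta-j/2|\le\frac18$, $j\in\mathbb Z$. Set
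\[
V(\theta,t)=\ell(\sigma(\theta),t)^\alpha\,U(\theta),\qquad \ell_j(t)=\ell(j+\tfrac12,t),\qquad I_j=[j,j+1].
\]
By \eqref{x1}, $V=\ell_j^\alpha(1+\cO(\ve))U$ on $I_j$. For a function $\Xi(\theta,t)$ let
\[
\cN[\Xi]=V_t\,\Xi_\theta-V_\theta\,\Xi_t+h(V)\,\Xi_\theta .
\]
Suppose that on $I_j$
\begin{equation}\label{x2}
\Xi_\theta=\ell_j(1+\cO(\ve)),\qquad \Xi_t=\cO(\Om^{1/2}),
\end{equation}
as is the case for $\Xi^0$. Since $\ell^2\Om+\ell\,\Om^{1/2}\le C\ve$, we then have on $I_j$
\begin{equation}\label{x3}
\cN[\Xi]=\ell_j^{\alpha-1}\big\{h(U)+\cO(\ve)h(U)+\cO(\ve)U+\cO(\ve)U'\big\}.
\end{equation}

We correct $\Xi^0$ so that $\cN$ has mean zero on each $I_j$. The functions $1$, $U$ and $h(U)$ are linearly independent on $(\frac38,\frac58)$. So there is $\psi\in C_0^\infty(\frac38,\frac58)$ with
\[
\int U\psi'=-\int U'\psi=0,\qquad \int h(U)\psi'=1 .
\]
On $I_j$ define
\[
\Xi=\Xi^0+b_j(t)\psi(\theta-j),\qquad b_j=(-1)^{j+1}\ell_j^{2-\alpha}\int_{I_j}\cN[\Xi^0]\,d\theta .
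\]
On the support of $\psi(\cdot-j)$ we have $V=\ell_j^\alpha U$. Consequently
\begin{equation}\label{x4}
\int_{I_j}\cN[\Xi]\,d\theta=\int_{I_j}\cN[\Xi^0]\,d\theta+(-1)^jb_j\,\ell_j^{\alpha-2}=0 .
\end{equation}
Since $\int_{I_j}h(U)=0$, \eqref{x3} for $\Xi^0$ gives $b_j=\cO(\ve\ell)$. So $\Xi$ also satisfies \eqref{x2} and \eqref{x3}, and $\Xi_\theta>0$ if $\ell_0$ is small.

Let $\mathcal U$ be the image of $\R\times(0,T_0]$ under $(\theta,t)\mapsto(x,t)=(\Xi(\theta,t),t)$. On $\mathcal U$ we define
\[
v=V,\qquad w=-\int_0^\theta\cN[\Xi]\,d\theta',\qquad a=\frac{w\,\Xi_\theta}{V_\theta}.
\]
In the variables $(x,t)$ we have $v_x=V_\theta/\Xi_\theta$ and $v_t=V_t-V_\theta\Xi_t/\Xi_\theta$. Therefore
\begin{equation}\label{x5}
av_x=w,\qquad w_x+v_t+h(v)=0\qquad\text{a.e. in }\mathcal U .
\end{equation}

\emph{Step 3: The coefficient.} We have $-\int_j^\theta h(U)=U'(\theta)$. Hence on $I_j$ we may write
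\[
w=\ell_j^{\alpha-1}(U'+e_1),\qquad V_\theta=\ell_j^\alpha(U'+e_2).
\]
By \eqref{x4} and the choice of $\sigma$, both $e_1$ and $e_2$ vanish at the endpoints of $I_j$. By \eqref{x3} and the form of $V$, they satisfy $|\p_\theta^i\p_t^ke|\le C\ve\Om^k$ for $i,k\le1$. Within distance $\frac18$ of the endpoints, where $U$ is smooth, this also holds for $i=2$. As the zeros of $U'$ are simple, the quotients $f=e/U'$ satisfy
\[
|f|+|f_\theta|\le C\ve,\qquad |f_t|\le C\ve\Om .
\]
Now $a=(1+f_1)(1+f_2)^{-1}\,\Xi_\theta/\ell_j$, so the same bounds hold for $a-1$. Near an integer, $w$ and $V_\theta$ are smooth with a simple zero, and thus $a$ is smooth there. Passing to the variables $(x,t)$ by means of \eqref{x2}, we find
\begin{equation}\label{x6}
|a-1|\le C\ell\,\Om(\ell)^\kappa,\qquad |a_x|\le C\Om(\ell)^\kappa,\qquad |a_t|\le C\Om(\ell).
\end{equation}
In case i) the last bound follows from $|a_t|\le C\ve\Om+|\Xi_t||a_x|$, and in case ii) $a_t=0$. In particular $\frac12\le a\le2$ for small $\ell_0$.

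\medskip

\emph{Step 4: Conclusion.} On the rest of $\R\times[0,T_0]$ put $v=w=0$ and $a=1$. As one approaches this set from $\mathcal U$, either $|\theta|\to\infty$ or $t\to0$, and so $\ell\to0$. (In case ii) nothing depends on $t$, and we include $t=0$ in the definition of $\mathcal U$.) On $\mathcal U$ we have $|v|\le C\ell^\alpha$ and $|w|\le C\ell^{\alpha-1}$, while $v_x$, $v_t$ and $w_x$ are bounded. Hence $a$ is continuous, $v$ is bounded and Lipschitz, and $w$ is Lipschitz in $x$. Thus \eqref{x5} holds a.e. in the whole strip, and $v$ is a solution.

To check \eqref{coef}, fix a small $d>0$ and let
\[
\tilde a=\operatorname{sgn}(a-1)\big(|a-1|-C'd\,\Om(d)^\kappa\big)_+ .
\]
The function $s\Om(s)^\kappa$ is comparable to a nondecreasing one. If $C'$ is large, \eqref{x6} therefore shows that $\ell>d$ wherever $\tilde a\ne0$. Hence $\tilde a$ is Lipschitz in $x$ with constant $C\Om(d)^\kappa$, and
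\[
|a(x+d,t)-a(x,t)|\le Cd\,\Om(d)^\kappa .
\]
The same argument, based on $|a-1|\le C\ell\Om(\ell)$ and $|a_t|\le C\Om(\ell)$, gives $|a(x,t+d)-a(x,t)|\le C\omega(d)$.

In case i), $v(\cdot,0)\equiv0$ and $v(0,t)=V(0,t)>0$ for $t>0$. The pair $T_0^{-\alpha/2}v(\sqrt{T_0}\,x,T_0t)$, $a(\sqrt{T_0}\,x,T_0t)$ has the required properties for $0\le t\le1$. In case ii),
\[
\int_0^\infty\ell\,d\theta\le\int_0^\infty L(\theta)\,d\theta=\int_0^{\ell_0}\frac{ds}{s\,\Om(s)}<\infty .
\]
So $v$ is a nonzero stationary solution with compact support in $\R$, and a translate of it vanishes near the origin.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
V. Arya \& A. Banerjee, \emph{Strong backward uniqueness for sublinear parabolic equations}, arXiv:2004.12572.

\bibitem{BM}
A. Banerjee \& R. Manna, \emph{Space like strong unique continuation for sublinear parabolic equations}, arXiv:1812.10246.

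\bibitem{CU}
C. V. Coffman \& D. F. Ullrich, \emph{On the continuation of solutions of a certain non-linear differential equation}, Monatsh. Math. \textbf{71}~(1967), 385--392.

\bibitem{DJP}
D. Del Santo, C. J\"ah \& M. Paicu, \emph{Backward uniqueness for parabolic operators with non-Lipschitz coefficients}, arXiv:1404.7405.

\bibitem{DP}
D. Del Santo \& M. Prizzi, \emph{Backward uniqueness for parabolic operators whose coefficients are non-Lipschitz continuous in time}, J. Math. Pures Appl. \textbf{84}~(2005), 471--491.

\bibitem{EF}
L. Escauriaza \& F. J. Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. \textbf{41}~(2003), 35--60.

\bibitem{EFV}
L. Escauriaza, F. J. Fern\'andez \& S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. \textbf{85}~(2006), 205--223.

\bibitem{He}
J. W. Heidel, \emph{Uniqueness, continuation, and nonoscillation for a second order nonlinear differential equation}, Pacific J. Math. \textbf{32}~(1970), 715--721.

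\bibitem{Je}
C. Jeznach, \emph{Elliptic unique continuation below the Lipschitz threshold}, arXiv:2507.23614.

\bibitem{J}
B. F. Jones, \emph{A fundamental solution for the heat equation which is supported in a strip}, J. Math. Anal. Appl. \textbf{60}~(1977), 314--324.

\bibitem{Li}
G. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, River Edge, NJ, 1996.

\bibitem{LM}
J.-L. Lions \& B. Malgrange, \emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand. \textbf{8}~(1960), 277--286.

\bibitem{Ma}
N. Mandache, \emph{On a counterexample concerning unique continuation for elliptic equations in divergence form}, Math. Phys. Anal. Geom. \textbf{1}~(1998), 273--292.

\bibitem{Po}
C. C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21}~(1996), 521--539.

\bibitem{Ru}
A. R\"uland, \emph{Unique continuation for sublinear elliptic equations based on Carleman estimates}, J. Differential Equations \textbf{265}~(2018), 6009--6035.

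\bibitem{ST}
N. Soave \& S. Terracini, \emph{The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem}, arXiv:1802.02089.

\bibitem{SW}
N. Soave \& T. Weth, \emph{The unique continuation property of sublinear equations}, SIAM J. Math. Anal. \textbf{50}~(2018), 3919--3938.

\bibitem{We}
G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. \textbf{138}~(1999), 23--50.

\end{thebibliography}
\end{document}
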